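\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\title{An elementary proof of universality for conditional measures
of the sine point process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conditioning the sine process on its points outside $[-R,R]$ produces an
orthogonal polynomial ensemble on that interval. Kuijlaars and
Mi\~na-D\'{\i}az proved that the kernel of this ensemble converges to the
sine kernel as $R\to\infty$, by means of potential theory and a
Riemann--Hilbert analysis. We give a short, self-contained proof of their
theorem under the same hypotheses. It rests on Euler's product for the sine,
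the tangent line inequality for a concave function, and Lagrange
interpolation at equally spaced nodes.
\end{abstract}

\section{Introduction and statement of results}

\subsection{Introduction}

The purpose of this paper is to give an elementary proof of a universality
theorem of Kuijlaars and Mi\~na-D\'{\i}az \cite{KM}. The theorem concerns the
sine process $\mathbb P_{\sin}$, the determinantal point process on
$\mathbb R$ with correlation kernel $S(x-y)$, where
\[
  S(x)=\frac{\sin \pi x}{\pi x}, \qquad S(0)=1.
\]

Ghosh \cite{Ghosh} showed that $\mathbb P_{\sin}$ is number rigid, see also
\cite{GhoshPeres}: the part of a configuration $X$ lying outside $[-R,R]$
almost surely determines the number $N(R)$ of points inside. Bufetov
\cite{Bufetov} found the conditional law of these $N(R)$ points. Its density
is proportional to $\prod_{j<k}(t_k-t_j)^2\prod_j\rho_R(t_j)$, with
\begin{equation}\label{eq:rho}
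  \rho_R(t)=\lim_{r\to\infty}\prod_{p\in X,\ R<|p|<r}
  \left(1-\frac tp\right)^2, \qquad t\in[-R,R].
\end{equation}
This is an orthogonal polynomial ensemble, and he asked whether it forgets
the exterior points as they recede.

\begin{problem}[Bufetov, see \cite{KM}]\label{problem}
For $\mathbb P_{\sin}$-almost every $X$, does the correlation kernel of this
ensemble converge to $S(x-y)$ as $R\to\infty$?
\end{problem}

The answer is yes, and in \cite{KM} it is deduced from a deterministic
theorem. The proof there bounds $\rho_R$ from both sides by varying
exponential weights, computes their equilibrium measures, obtains the
asymptotics of their kernels by the Riemann--Hilbert method of \cite{DKMVZ},
and returns to $\rho_R$ through an inequality of Lubinsky \cite{Lubinsky}.
General results on varying weights are available \cite{LevinLubinsky,Totik},
but, as explained in \cite{KM}, they do not directly supply the uniformity
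that is needed. Molag and Stevens \cite{MolagStevens} followed the scheme of
\cite{KM} to treat the Bessel process. Recently Assiotis \cite{Assiotis}
proved by an entropy method that $\mathrm{Sine}_\beta$ is the only stationary
solution of its DLR equations with finite energy. That result covers all
$\beta>0$, but it does not give convergence of kernels for a fixed exterior
configuration.

We shall compare $X$ directly with an arithmetic progression, for which the
function $S$ is already present in the interpolation formula. No equilibrium
measure, no asymptotics of orthogonal polynomials and no previously known
universality limit are used.

\subsection{Notation and statement of the main result}

We fix a set $X=\{p_n\mid n\in\mathbb Z\}$ subject to the hypotheses of
\cite{KM}.

\begin{assumption}\label{assumption}
The real numbers $p_n$ satisfy
\begin{enumerate}
\item[(a)] $\cdots<p_{-2}<p_{-1}<0\le p_0<p_1<\cdots$;
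\item[(b)] $\sum_{0<|p_n|<r}1/p_n$ has a finite limit as $r\to\infty$;
\item[(c)] $p_n/n\to1$ as $n\to\pm\infty$.
\end{enumerate}
\end{assumption}

These conditions hold $\mathbb P_{\sin}$-almost surely \cite{KM}. A short
verification is included in Appendix \ref{appendix}.

Let $\varphi_0,\varphi_1,\ldots$ be the orthonormal polynomials for the
weight \eqref{eq:rho} on $[-R,R]$, and put
\[
  K_N(x,y;\rho_R)=\sqrt{\rho_R(x)\rho_R(y)}\,
  \sum_{j=0}^{N-1}\varphi_j(x)\varphi_j(y).
\]

\begin{theorem}[Kuijlaars and Mi\~na-D\'{\i}az]\label{mainthm}
Suppose that Assumption \ref{assumption} holds, and that the positive integer
$N$ depends on $R$ so that $N/R\to2$ as $R\to\infty$. Then
\[
  \lim_{R\to\infty}K_N(x,y;\rho_R)=\frac{\sin\pi(x-y)}{\pi(x-y)},
\]
uniformly for $x,y$ in compact subsets of $\mathbb R$.
\end{theorem}

By (c) we may take $N=N(R)=\#\{n\mid |p_n|\le R\}$. This is
\cite[Theorem 1.3]{KM}, and it settles Problem \ref{problem}. The rescaled
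version \cite[Theorem 1.4]{KM}, for the weight $w_R(t)=\rho_R(Rt)$ on
$[-1,1]$, is included as well, since
\[
  \frac2N K_N\left(\frac{2x}N,\frac{2y}N;w_R\right)=c\,K_N(cx,cy;\rho_R),
  \qquad c=\frac{2R}N\to1.
\]

\subsection{Outline of the proof}

Write $K(x,y)=K_N(x,y;\rho_R)$. Let
\begin{equation}\label{eq:F}
  F(z)=e^{-\sigma_Rz}\prod_{|p_n|>R}\left(1-\frac z{p_n}\right)e^{z/p_n},
  \qquad \sigma_R=\lim_{r\to\infty}\sum_{R<|p_n|<r}\frac1{p_n}.
\end{equation}
Since $\sum_{n\neq0}p_n^{-2}<\infty$ by (c), the function $F$ is entire. On
$[-R,R]$ it is positive and $F^2=\rho_R$. Hence $K$ is the reproducing kernel
of the space
\[
  \mathcal H=\{PF\mid P\text{ a real polynomial},\ \deg P<N\}
  \subset L^2[-R,R].
\]
That is, for $f\in\mathcal H$ and $x\in[-R,R]$ we have
\begin{equation}\label{eq:reproducing}
  f(x)=\langle f,K(x,\cdot)\rangle, \qquad
  \|K(x,\cdot)\|^2=K(x,x), \qquad
  f(x)^2\le K(x,x)\,\|f\|^2 .
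\end{equation}

Fix $L\ge1$. For a spacing $a>0$, $a\ne1$, and a shift $\theta\in[-L,L]$, we
define
\begin{equation}\label{eq:G}
  t_n=\theta+an, \qquad M=\left\lfloor\frac R{\sqrt a}\right\rfloor, \qquad
  G(z)=\prod_{n>M}\left(1-\frac{(z-\theta)^2}{a^2n^2}\right).
\end{equation}
Thus $G$ is a tail of Euler's product, and its zeros are the points $t_n$
with $|n|>M$. The cutoff $M$ is chosen so that, for $a>1$, the remaining
points $t_{-M},\ldots,t_M$ number fewer than $N$ but extend beyond $[-R,R]$.
For $a<1$ they number more than $N$ and lie inside $[-R,R]$.

Throughout, $a$ and $L$ are fixed while $R\to\infty$. \emph{All limits, all
$o$- and $O$-terms, and all statements ``for large $R$'' are uniform in
$\theta\in[-L,L]$.}

The first step compares $F$ with $G$, at the cost of a polynomial of
negligible degree.

\begin{proposition}\label{prop:compare}
For large $R$ there is a real polynomial $Q$, depending on $R$, $a$ and
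$\theta$, with $\deg Q=o(R)$ and with the following properties.
\begin{enumerate}
\item[(a)] If $a>1$, then $u=QF/G$ satisfies $0<u\le1$ on $J=[-R,R]$.
\item[(b)] If $a<1$, then $u=QG/F$ satisfies $0<u\le1$ on $J=[t_{-M},t_M]$.
\end{enumerate}
In both cases $u\to1$ uniformly on $[-L,L]$ as $R\to\infty$.
\end{proposition}

This is proved in Section \ref{sec:compare}. In Section \ref{sec:diagonal} we
use part (b), interpolate at the points $t_n$, and average over $\theta$ to
get a sharp bound on the diagonal.

\begin{proposition}\label{prop:diagonal}
We have $\displaystyle\limsup_{R\to\infty}\,\max_{|x|\le L}K(x,x)\le1$.
\end{proposition}

Finally, part (a) provides an explicit element of $\mathcal H$ that resembles
$S(\,\cdot-x)$. In Section \ref{sec:main} we see that Proposition
\ref{prop:diagonal} forces $K(x,\cdot)$ to be close to this element.

Several ingredients are borrowed. The two-sided comparison with a dilation
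parameter tending to $1$, and the need for a linear correction in the
exponent, come from \cite{KM}, where tails of Euler's product occur on the
way to the exponential weights. Absorbing a factor into a polynomial of small
degree is a standard device in the study of Christoffel functions, see for
instance \cite{Totik}. Formula \eqref{eq:lagrange} below is a finite case of
the classical cardinal series \cite{Higgins}, and the $L^2$ estimate in
Section \ref{sec:main} is Lubinsky's argument \cite{Lubinsky}. The
simplification comes from two points: concavity replaces the estimates of
infinite products in \cite{KM}, and the averaged interpolation formula,
together with one test function, replaces the potential theory and the
Riemann--Hilbert analysis.

\section{Proof of Proposition \ref{prop:compare}}\label{sec:compare}

\subsection{A lemma}

Put $h=F/G$ if $a>1$ and $h=G/F$ if $a<1$, and let $J$ be the corresponding
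interval in Proposition \ref{prop:compare}.

\begin{lemma}\label{lem:concave}
For large $R$ we have $0\in J\subset[-R,R]$, the function $h$ is positive on
$J$, and $\log h$ is concave on $J$.
\end{lemma}

\begin{proof}
Since $t_{\pm M}=\pm\sqrt a\,R+O(1)$, for large $R$ we have
$0\in J\subset[-R,R]\cap[t_{-M},t_M]$. So $F$ and $G$ are positive on $J$,
and by \eqref{eq:F} and \eqref{eq:G},
\begin{equation}\label{eq:second}
  \left(\log\frac FG\right)''(t)
  =\sum_{|n|>M}\frac1{(t-t_n)^2}-\sum_{|p_n|>R}\frac1{(t-p_n)^2},
  \qquad t\in J.
\end{equation}

We compare the two sums term by term. Let $k$ be the index with
$p_k\le R<p_{k+1}$. To the right of $J$, the $j$th zero of $F$ is $p_{k+j}$
and the $j$th zero of $G$ is $t_{M+j}$. Assumption \ref{assumption}(c) gives
$k/R\to1$, and then, uniformly in $j\ge1$,
\[
  p_{k+j}=(1+o(1))(R+j), \qquad
  t_{M+j}=\sqrt a\,\bigl(R+\sqrt a\,j\bigr)+O(1).
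\]
It follows that for large $R$, and for all $j\ge1$ at once,
\[
  p_{k+j}<t_{M+j}\quad\text{if }a>1, \qquad\qquad
  t_{M+j}<p_{k+j}\quad\text{if }a<1.
\]
The same argument applies to the left of $J$. Thus on either side the $j$th
zero of $F$ is closer to $J$ than the $j$th zero of $G$ if $a>1$, and farther
from $J$ if $a<1$. So \eqref{eq:second} is negative in the first case and
positive in the second, which means that $(\log h)''<0$ on $J$ in both.
\end{proof}

\subsection{Proof of Proposition \ref{prop:compare}}

\begin{proof}
Assumption \ref{assumption}(b) says that $\sigma_R\to0$. The infinite
products in \eqref{eq:F} and \eqref{eq:G} are tails of locally uniformly
convergent products. Therefore $F$, $G$ and $h$ tend to $1$ uniformly on
compact subsets of $\mathbb C$. In particular,
\[
  h(0)\to1, \qquad \lambda:=\frac{h'(0)}{h(0)}\to0 .
\]
By Lemma \ref{lem:concave}, $\log h$ lies below its tangent line at $0$, so
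\begin{equation}\label{eq:tangent}
  0<h(t)\le h(0)\,e^{\lambda t}, \qquad t\in J.
\end{equation}
Define
\[
  Q(t)=\frac1{h(0)}\left(1-\frac{\lambda t}m\right)^m, \qquad
  m=\lfloor|\lambda|R\rfloor+1=o(R).
\]
For $|t|\le R$ we have $0<1-\lambda t/m\le e^{-\lambda t/m}$. Together with
\eqref{eq:tangent} this shows that $u=Qh$ satisfies $0<u\le1$ on $J$.
Moreover $|(1-\lambda t/m)^m-1|\le e^{|\lambda t|}-1$, so $Q\to1$, and hence
$u\to1$, uniformly on $[-L,L]$.
\end{proof}

\section{Proof of Proposition \ref{prop:diagonal}}\label{sec:diagonal}

\subsection{Preliminaries}

We need the two classical identities
\begin{equation}\label{eq:euler}
  S(x)=\prod_{n=1}^\infty\left(1-\frac{x^2}{n^2}\right), \qquad
  \sum_{n\in\mathbb Z}S(x-n)^2=1 .
\end{equation}
The second is the partial fraction expansion of $\pi^2/\sin^2\pi x$.
Integrating it over $[0,1]$ gives $\int_{\mathbb R}S(x)^2\,dx=1$.

By the first identity, $\sin(\pi(x-\theta)/a)$ is equal to $G(x)$ times a
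polynomial of degree $2M+1$ with zeros $t_{-M},\ldots,t_M$. Dividing by
$x-t_n$, we find real polynomials $\ell_n$ of degree $2M$ such that
\begin{equation}\label{eq:ell}
  S\left(\frac{x-t_n}a\right)=\ell_n(x)\,G(x), \qquad |n|\le M.
\end{equation}
In particular $\ell_n(t_j)G(t_j)=\delta_{nj}$ for $|j|\le M$. A polynomial
$T$ of degree at most $2M$ therefore agrees with
$\sum_{|n|\le M}T(t_n)G(t_n)\ell_n$ at $2M+1$ points, and hence everywhere.
After multiplication by $G$ this reads
\begin{equation}\label{eq:lagrange}
  T(x)G(x)=\sum_{|n|\le M}T(t_n)G(t_n)\,S\left(\frac{x-t_n}a\right).
\end{equation}

\subsection{Proof of Proposition \ref{prop:diagonal}}

\begin{proof}
Fix $a\in(0,1)$, let $\theta\in[0,a]$, and take $Q$ and $u=QG/F$ from
Proposition \ref{prop:compare}(b). Since $N/R\to2$, $\deg Q=o(R)$ and
$2M/R\to2/\sqrt a>2$, we can take $R$ so large that, for all these $\theta$,
\[
  N+\deg Q\le2M, \qquad u^2\ge a\ \text{ on }[-L,L], \qquad a(M+1)\le R.
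\]

Let $f=PF\in\mathcal H$ and $|x|\le L$. We apply \eqref{eq:lagrange} to
$T=PQ$, for which $TG=uf$. The Cauchy--Schwarz inequality, the second
identity in \eqref{eq:euler}, and the bounds $0<u(t_n)\le1$ give
\[
  a\,f(x)^2\le u(x)^2f(x)^2\le\sum_{|n|\le M}u(t_n)^2f(t_n)^2
  \le\sum_{|n|\le M}f(\theta+an)^2 .
\]
Integrating the two outer expressions over $\theta\in[0,a]$, we obtain
\[
  a^2f(x)^2\le\int_{-aM}^{a(M+1)}f(t)^2\,dt\le\|f\|^2 .
\]
For $f=K(x,\cdot)$ this yields $K(x,x)\le a^{-2}$, by
\eqref{eq:reproducing}. As $a<1$ was arbitrary, the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{sec:main}

\begin{proof}
Fix $a>1$ and let $x,y\in[-L,L]$. All $o(1)$ terms below are uniform in $x$
and $y$. We choose $\theta=x$, take $Q$ and $u=QF/G$ from Proposition
\ref{prop:compare}(a), and put
\[
  g(t)=u(t)\,S\left(\frac{t-x}a\right), \qquad t\in[-R,R].
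\]
By \eqref{eq:ell} we have $g=\ell_0QF$. The degree of $\ell_0Q$ is
$2R/\sqrt a+o(R)$, which is less than $N$ for large $R$. Hence
$g\in\mathcal H$. The properties of $u$ give
\[
  \|g\|^2\le\int_{\mathbb R}S\left(\frac{t-x}a\right)^2dt=a, \qquad
  g(y)=S\left(\frac{x-y}a\right)+o(1),
\]
and in particular $g(x)=1+o(1)$. From \eqref{eq:reproducing} and Proposition
\ref{prop:diagonal} we get
\[
  \|K(x,\cdot)-g\|^2=K(x,x)-2g(x)+\|g\|^2\le a-1+o(1),
\]
and then, using both of them once more,
\[
  |K(x,y)-g(y)|^2\le K(y,y)\,\|K(x,\cdot)-g\|^2\le a-1+o(1).
\]
Consequently
\[
  \limsup_{R\to\infty}\,\max_{|x|,|y|\le L}|K(x,y)-S(x-y)|
  \le\sqrt{a-1}+\max_{|s|\le2L}|S(s/a)-S(s)| .
\]
The left-hand side does not depend on $a$, and the right-hand side tends to
$0$ as $a\to1+$. Since $L\ge1$ was arbitrary, the theorem is proved.
\end{proof}

\appendix
\section{Assumption \ref{assumption} for the sine process}\label{appendix}

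This appendix is needed only to pass from Theorem \ref{mainthm} to Problem
\ref{problem}. The argument is a cruder form of \cite[Appendix B]{KM}.

Let $\nu(r)$ be the number of points of the sine process in $[0,r]$. Then
$\mathbb E\,\nu(r)=r$ and
\[
  \Var\nu(r)=r-\int_0^r\!\!\int_0^rS(x-y)^2\,dx\,dy\le r.
\]
By Chebyshev's inequality, the event $|\nu(k^4)-k^4|>k^3$ has probability at
most $k^{-2}$. The Borel--Cantelli lemma and the monotonicity of $\nu$ give
$\nu(r)=r+O(r^{3/4})$ almost surely, and the same holds on the negative axis.
The process is simple, so its points can be numbered as in (a), and then
$p_n=n+O(|n|^{3/4})$ as $n\to\pm\infty$. This proves (c). It also shows that
$1/p_n+1/p_{-n}=O(n^{-5/4})$ is summable. The sums of $1/p_n$ over
$0<|p_n|<r$ and over $|n|<r$, $p_n\ne0$, differ by $o(r)$ terms of size
$O(1/r)$, and (b) follows.

\begin{thebibliography}{99}

\bibitem{Assiotis}
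T. Assiotis,
Uniqueness for DLR equations of $\mathsf{Sine}_\beta$,
preprint (2026), arXiv:2609.06832.

\bibitem{Bufetov}
A.I. Bufetov,
Conditional measures of determinantal point processes,
Funct. Anal. Appl. 54 (2020), 7--20; arXiv:1605.01400.

\bibitem{DKMVZ}
P. Deift, T. Kriecherbauer, K.T-R McLaughlin, S. Venakides, and X. Zhou,
Uniform asymptotics for polynomials orthogonal with respect to varying
exponential weights and applications to universality questions in random
matrix theory,
Comm. Pure Appl. Math. 52 (1999), 1335--1425.

\bibitem{Ghosh}
S. Ghosh,
Determinantal processes and completeness of random exponentials: the critical
case,
Probab. Theory Related Fields 163 (2015), 643--665.

\bibitem{GhoshPeres}
S. Ghosh and Y. Peres,
Rigidity and tolerance in point processes: Gaussian zeros and Ginibre
eigenvalues,
Duke Math. J. 166 (2017), 1789--1858.

\bibitem{Higgins}
J.R. Higgins,
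Five short stories about the cardinal series,
Bull. Amer. Math. Soc. 12 (1985), 45--89.

\bibitem{KM}
A.B.J. Kuijlaars and E. Mi\~na-D\'{\i}az,
Universality for conditional measures of the sine point process,
J. Approx. Theory 243 (2019), 1--24; arXiv:1703.02349.

\bibitem{LevinLubinsky}
E. Levin and D.S. Lubinsky,
Universality limits in the bulk for varying measures,
Adv. Math. 219 (2008), 743--779.

\bibitem{Lubinsky}
D.S. Lubinsky,
A new approach to universality limits involving orthogonal polynomials,
Ann. of Math. 170 (2009), 915--939.

\bibitem{MolagStevens}
L. Molag and M. Stevens,
Universality for conditional measures of the Bessel point process,
Random Matrices Theory Appl. 10 (2021), 2150012; arXiv:1904.04349.

\bibitem{Totik}
V. Totik,
Asymptotics for Christoffel functions with varying weights,
Adv. in Appl. Math. 25 (2000), 322--351.

\end{thebibliography}

\end{document}
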